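\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Ball-packability in every dimension]{Ball Packings of Stacked Polytopes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which stacked $(d+1)$-polytopes have a $d$-ball packable graph. We give a condition on the numbers of cliques that is sufficient for every $d\ge2$, and necessary and sufficient for every $d\ge23$. For $3\le d\le22$, we prove that no finite list of forbidden subgraphs can answer the question. In particular, H.~Chen's characterization for $d=3$ is incorrect, and we give a counterexample with $17$ vertices. His conjecture for general $d$ holds if and only if $d\in\{2,23,24,25\}$.
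\end{abstract}
\maketitle

\section{Introduction}

A graph is \emph{$d$-ball packable} if its vertices can be represented by $d$-dimensional balls with disjoint interiors, so that two balls touch exactly when the vertices are adjacent. The graphs of stacked $(d+1)$-polytopes are natural candidates. Stacking a simplex on a facet corresponds to inserting a ball that touches $d+1$ mutually tangent balls, which is how Apollonian packings are built. In the plane the insertion always succeeds. In higher dimensions the new ball may run into an old one.

Chen~\cite{chen} studied when this happens. His main theorem states that the graph of a stacked $4$-polytope is $3$-ball packable exactly when every $3$-clique lies in at most five $4$-cliques. For each $d\ge2$, he conjectured that the $d$-ball packable $(d+1)$-trees are characterized by upper bounds on the number of $(j+1)$-cliques containing a $j$-clique, one bound for each $j=3,\dots,d+1$. To our knowledge, that theorem has not been questioned, and no characterization has been obtained for any $d\ge4$. In those dimensions the orbit of the Apollonian group contains overlapping balls~\cite{graham}, and the Apollonian-like packings of Baragar~\cite{baragar} are generated in a different way.

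In this paper we determine the dimensions in which a characterization by finitely many forbidden subgraphs exists, and we find it in each of them. For $0\le r\le3$, consider the following condition on a $(d+1)$-tree:
\begin{equation}\tag{$C_r$}
\text{for $r\le j\le d+1$, every $j$-clique lies in at most $2(d+2-j)$ cliques of size $j+1$.}
\end{equation}
The case $j=1$ bounds the degrees, and the case $j=0$ bounds the number of vertices. Put
\[
r(d)=\begin{cases}
3&\text{if } 2\le d\le25,\\
2&\text{if } d=26,27,\\
1&\text{if } d=28,29,\\
0&\text{if } d\ge30.
\end{cases}
\]

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Every $(d+1)$-tree that satisfies $(C_{r(d)})$ is $d$-ball packable.
\item[(ii)] If $d=2$ or $d\ge23$, no other $(d+1)$-tree is $d$-ball packable.
\item[(iii)] If $3\le d\le22$, then for every $k$ there are graphs $G$ and $G'$ of stacked $(d+1)$-polytopes such that $G'$ is $d$-ball packable, $G$ is not, and every induced subgraph of $G$ with at most $k$ vertices is isomorphic to an induced subgraph of $G'$.
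\end{enumerate}
\end{theorem}

Part~(iii) excludes every characterization by finitely many forbidden subgraphs, induced or not. For $d=3$ it contradicts the main theorem of~\cite{chen}. The condition given there is necessary but not sufficient, as the explicit example in Theorem~\ref{thm:strip} shows. Part~(i) supplies the correct threshold: the graph of a stacked $4$-polytope is $3$-ball packable if every $3$-clique lies in at most \emph{four} $4$-cliques, and four cannot be replaced by five.

\begin{corollary}\label{cor:conj}
Chen's conjecture is true for $d=2,23,24,25$ and false for every other $d\ge2$.
\end{corollary}

\begin{corollary}\label{cor:apollonian}
Coxeter's loxodromic sequence of $d$-balls is a packing if and only if $d\le29$. For $d\ge30$, the largest Apollonian $d$-ball packings have $2d+4$ balls.
\end{corollary}

Section~\ref{sec:prelim} translates ball-packability into a property of words. Section~\ref{sec:joins} treats three families of graph joins, which provide all the obstructions that we need. The sufficient condition and the results above are proved in Section~\ref{sec:main}, and Section~\ref{sec:discuss} describes what remains open. No proof relies on a computer.

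\section{Definitions and preliminaries}\label{sec:prelim}

Throughout, $d\ge2$ and
\[
c=\frac2{d-1},\qquad q=1+c=\frac{d+1}{d-1},\qquad \lambda=\sqrt{\frac{d(d^2-1)}6}.
\]

\subsection{Balls as vectors}

As in~\cite{chen}, the balls of $\mathbb R^d\cup\{\infty\}$ include closed half-spaces and complements of open balls. By stereographic projection they are the closed caps of the sphere $\mathbb S^d$. We use the classical coordinates for them; see~\cite{boyd,maxwell}. Equip $\mathbb R^{d+2}$ with the form
\[
x\cdot y=x_0y_0-x_1y_1-\dots-x_{d+1}y_{d+1},
\]
and identify the cap of centre $\xi$ and angular radius $\theta$ with the vector $(\cos\theta,\xi)/\sin\theta$. Balls are then the vectors $v$ with $v\cdot v=-1$. The product $u\cdot v$ is the \emph{separation} of two balls. For Euclidean balls with radii $R,R'$ and centres at distance $\delta$, it equals $(\delta^2-R^2-R'^2)/(2RR')$.

Two balls are tangent if and only if $u\cdot v=1$ and $u_0+v_0>0$. They are disjoint if and only if $u\cdot v>1$ and $u_0+v_0>0$. If $|u\cdot v|<1$, their boundaries cross. In a packing of at least three balls, any two balls are tangent or disjoint.

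\subsection{Descartes configurations}

A \emph{Descartes configuration} consists of $d+2$ mutually tangent balls $v_1,\dots,v_{d+2}$. Their Gram matrix has eigenvalues $d$ and $-2$, so they form a basis. For $y=\sum y_iv_i$ we have
\begin{equation}\label{eq:gram}
y\cdot v_k=\sum_i y_i-2y_k,\qquad y\cdot y=\Big(\sum_i y_i\Big)^2-2\sum_i y_i^2.
\end{equation}
Given $d+1$ mutually tangent balls $v_1,\dots,v_{d+1}$, the vectors having product $1$ with each of them are the vectors $\frac1{d-1}\sum v_i+y$ with $y$ on the line orthogonal to all $v_i$. Such a vector is a ball when $y\cdot y=-2d/(d-1)$. Hence exactly two balls $o,n$ have separation $1$ from all of $v_1,\dots,v_{d+1}$, and
\begin{equation}\label{eq:replace}
o+n=c\,(v_1+\dots+v_{d+1}).
\end{equation}

Following~\cite{chen}, a packing is \emph{Apollonian} if it arises from a Descartes configuration by successively adding balls that touch $d+1$ mutually tangent balls already present. If one always uses the $d+1$ most recent balls, one obtains \emph{Coxeter's loxodromic sequence}~\cite{coxeter}.

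\subsection{Stacked polytopes and their words}

A \emph{$(d+1)$-tree} is built from $K_{d+2}$ by successively joining a new vertex to a $(d+1)$-clique. Its $(d+2)$-cliques will be called \emph{simplices}. By a theorem of Kleinschmidt~\cite{kleinschmidt}, the graphs of stacked $(d+1)$-polytopes are the $(d+1)$-trees in which no $(d+1)$-clique lies in three simplices. We call these graphs \emph{stacked}. By the previous subsection, every $d$-ball packable $(d+1)$-tree is stacked.

The following properties of a stacked graph $G$ are immediate by induction on its construction. Joining two simplices when they share $d+1$ vertices gives a tree, the \emph{dual tree}. The simplices containing a given clique form a non-empty subtree. Up to renaming, $G$ has a unique proper colouring with the colours $1,\dots,d+2$.

A \emph{chain} is a path $\Delta_0,\dots,\Delta_N$ in the dual tree, with $N\ge1$. Its $t$-th step replaces an old vertex $o_t\in\Delta_{t-1}$ by a new vertex $n_t\in\Delta_t$ of the same colour $w_t$. We also regard $w_t$ as the colour of this edge of the dual tree. The \emph{ends} $u=o_1$ and $v=n_N$ of the chain are distinct and non-adjacent. Conversely, any two non-adjacent vertices are the ends of a chain, namely the path linking their subtrees.

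We call $w=w_1\cdots w_N$ a \emph{word of $G$}. Consecutive letters are different, and we require this of all words. Each word $w$ determines a stacked graph $G(w)$ whose dual tree is a path with word $w$. The words of $G(w)$ are the \emph{factors} of $w$, that is, its blocks of consecutive letters, and their reversals.

Represent one simplex of $G$ by a Descartes configuration, and apply~\eqref{eq:replace} along the dual tree. This assigns a ball to every vertex, which we denote by the same letter as the vertex. Adjacent vertices receive balls of separation~$1$. We call this assignment the \emph{realization} of $G$.

\begin{definition}
The \emph{separation of a word} $w$ is $s(w)=u\cdot v$, where $u,v$ are the ends of a chain with word $w$. The word is \emph{good} if $s(w)>1$.
\end{definition}

By~\eqref{eq:gram} and~\eqref{eq:replace}, this number depends only on $d$ and $w$. It does not change if $w$ is reversed or its letters are renamed.

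\begin{lemma}\label{lem:criterion}
A stacked graph is $d$-ball packable if and only if all its words are good. In that case it is the tangency graph of its realization, which is a packing.
\end{lemma}
\begin{proof}
Any packing of the graph obeys~\eqref{eq:replace}, and non-adjacent vertices are represented by disjoint balls. So all words are good.

Conversely, suppose that all words are good. In the realization, $x\cdot y\ge1$ for distinct vertices, with equality exactly for adjacent ones. For distinct vertices $x,y,z$ we get $(x+y)\cdot(x+y)\ge0$ and $(x+y)\cdot(x+z)\ge2$. Thus all the sums $x+y$ lie in the same half of the solid light cone. Since $x_0+y_0>0$ in the initial Descartes configuration, this inequality holds for all pairs.
\end{proof}

\subsection{Computing the separation}

Fix a chain with word $w$ and ends $u,v$. Let $a_t$ be the coefficient of $o_t$ when $u$ is written in the basis $\Delta_{t-1}$. Put $A_t=a_1+\dots+a_t$ and $a_0=A_0=0$. Let $t^-$ be the last position before $t$ that carries the letter $w_t$, with $t^-=0$ if there is none. The following recursion is a form of the numbers game on Coxeter graphs. For $d=3$, it is equivalent to the recursion for increments used in~\cite{graham,chen}.

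\begin{lemma}\label{lem:recursion}
We have $a_1=1$ and
\begin{equation}\label{eq:a}
a_t+a_{t^-}=c\,(A_{t-1}-A_{t^-})\qquad(t\ge2).
\end{equation}
Moreover,
\begin{equation}\label{eq:s}
s(w)=\pm1+2cd\sum_{t:\,w_t=w_N}a_t,
\end{equation}
with the minus sign exactly when $w_N=w_1$. If $w_1,\dots,w_m$ are distinct, then $A_t=q^{t-1}$ for $1\le t\le m$ and $a_t=cq^{t-2}$ for $2\le t\le m$. In particular, a word without repeated letters is good.
\end{lemma}
\begin{proof}
By~\eqref{eq:replace}, passing from the basis $\Delta_{t-1}$ to $\Delta_t$ gives $n_t$ the coefficient $-a_t$ and adds $ca_t$ to every other coefficient. This proves~\eqref{eq:a}. The vector $n_t-o_t$ is orthogonal to the vertices of $\Delta_{t-1}\cap\Delta_t$, and $o_t\cdot(n_t-o_t)=c(d+1)+2=2cd$. Hence $u\cdot n_t-u\cdot o_t=2cd\,a_t$. Summing over the steps of colour $w_N$ gives~\eqref{eq:s}. The remaining assertions follow from $a_t=cA_{t-1}$ for $2\le t\le m$.
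\end{proof}

\section{Ball-packability of three families of joins}\label{sec:joins}

We write $G\star H$ for the join of two graphs. We write $P_n^k$ for the graph on $1,\dots,n$ in which distinct vertices are adjacent when they differ by at most $k$.

\subsection{Graphs in the form of $K_j\star P_{2m+1}^{m-1}$}

For $2\le m\le d+2$, the \emph{loop} $\ell_m$ is the word $12\cdots m1$, up to renaming of the letters. With $j=d+2-m$ we have $G(\ell_m)=K_j\star P_{2m+1}^{m-1}$. In any word with a repeated letter, a closest pair of equal letters bounds a factor that is a loop. The case $m=2$ is the graph $K_d\star P_5$ of~\cite[Theorem~3.1]{chen}, whose packability goes back to Wilker.

\begin{theorem}\label{thm:loop}
If $3\le d\le22$, then $\ell_{d-1}$ is good. If $d\ge23$ and $0\le j\le d$, then $\ell_{d+2-j}$ is good for $j<r(d)$, and $|s(\ell_{d+2-j})|<1$ for $j\ge r(d)$.
\end{theorem}
\begin{proof}
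Since $c^2d=q^2-1$, Lemma~\ref{lem:recursion} gives
\begin{equation}\label{eq:loop}
s(\ell_m)=-1+2c^2d\,(q^{m-1}-1)=1+2q^2\Big(\frac{4d}{(d+1)^2}\,q^{m-1}-1\Big).
\end{equation}
Thus $s(\ell_m)>-1$, and $s(\ell_{d+2-j})-1$ has the sign of $q^d-h_j(d)$, where
\[
h_j(d)=\frac{(d+1)^{j+1}}{4d\,(d-1)^{j-1}}.
\]
The series $d\ln q=2\sum_{k\ge0}d^{-2k}/(2k+1)$ shows that $2<d\ln q<2+\frac{2}{3(d^2-1)}$. Hence $q^d>7.38$ for all $d$, and $q^d<7.4$ for $d\ge23$.

On the other hand, $h_j(d)$ increases with $j$, and its derivative in $d$ has the sign of $d^2-2jd+1$. So $h_0,\dots,h_3$ are increasing for $d\ge6$, and the maximum of $h_3$ on $[3,22]$ is attained at an endpoint. The theorem now follows from $h_3(3)=16/3$ and
\begin{align*}
h_3(22)&=\tfrac{279841}{38808}<7.22, & h_3(23)&=\tfrac{331776}{44528}>7.45,\\
h_2(25)&=\tfrac{17576}{2400}<7.33, & h_2(26)&=\tfrac{19683}{2600}>7.57,\\
h_1(27)&=\tfrac{784}{108}<7.26, & h_1(28)&=\tfrac{841}{112}>7.50,\\
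h_0(29)&=\tfrac{840}{116}<7.25, & h_0(30)&=\tfrac{899}{120}>7.49.\qedhere
\end{align*}
\end{proof}

\subsection{The join of $K_2$ with a strip of triangles}\label{sse:strip}

Suppose that $w$ uses only the letters $1,\dots,d$, so that $G(w)=K_2\star H$ for some graph $H$. As in~\cite{chen}, represent $K_2$ by two parallel half-spaces at distance~$1$. The vertices of $H$ become balls of diameter $1$, centred in a hyperplane $E\cong\mathbb R^{d-1}$. Each simplex of $G(w)$ gives a regular simplex in $E$ with unit edges, and each step reflects a vertex in the opposite facet. Centres at distance $\delta$ give separation $2\delta^2-1$. So $G(w)$ is packable if and only if non-adjacent vertices of $H$ have centres at distance greater than~$1$.

Let $T$ be the union of two paths $x_1\cdots x_6$ and $y_1\cdots y_9$, together with the edges $x_ky_l$ for $|l-(2k-2)|\le1$. It is the strip of thirteen triangles in Figure~\ref{fig:strip}.

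\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \n in {1,...,6} {\coordinate (x\n) at (60*\n:1); \fill (x\n) circle (1.2pt); \node at (60*\n:0.72) {$x_{\n}$};}
\foreach \n in {1,3,5,7,9} {\coordinate (y\n) at (30*\n+60:1.732); \fill (y\n) circle (1.2pt); \node at (30*\n+60:2) {$y_{\n}$};}
\foreach \n in {2,4,6,8} {\coordinate (y\n) at (30*\n+60:2); \fill (y\n) circle (1.2pt); \node at (30*\n+60:2.27) {$y_{\n}$};}
\draw (x1)--(x2)--(x3)--(x4)--(x5)--(x6);
\draw (y1)--(y2)--(y3)--(y4)--(y5)--(y6)--(y7)--(y8)--(y9);
\draw (x1)--(y1)--(x2)--(y3)--(x3)--(y5)--(x4)--(y7)--(x5)--(y9)--(x6);
\draw (x2)--(y2) (x3)--(y4) (x4)--(y6) (x5)--(y8);
\draw[dashed] (x6)--(x1);
\end{tikzpicture}
\caption{The graph $T$. The dashed segment has length $1$ but is not an edge.}\label{fig:strip}
\end{figure}

\begin{theorem}\label{thm:strip}
The graph $K_2\star T$ is the graph of a stacked $4$-polytope with $17$ vertices. Each of its $3$-cliques lies in at most five $4$-cliques, but it is not $3$-ball packable.
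\end{theorem}
\begin{proof}
Colour $x_1,y_1,x_2$ by $1,2,3$. Following the strip shows that $K_2\star T=G(121323\,121323)$, so the graph is stacked. A $3$-clique made of $K_2$ and a vertex $x$ of $T$ lies in $\deg_Tx\le5$ cliques of size $4$. A $3$-clique with one vertex in $K_2$ lies in at most three, and a triangle of $T$ lies in two.

In a packing, the centres of each triangle of the strip determine those of the next. Identify $E$ with $\mathbb C$ and put $\omega=e^{i\pi/3}$. Up to an isometry, the centres must then be
\[
x_k=\omega^k,\qquad y_{2k-2}=2\omega^k,\qquad y_{2k-1}=\omega^k+\omega^{k+1}.
\]
Hence $|x_1-x_6|=1$, although $x_1$ and $x_6$ are not adjacent.
\end{proof}

\begin{remark}
Allowing extra tangencies does not remove the problem. If the strip is continued by $y_{10},y_{11},x_7$, the clique condition still holds, and the balls $x_1$ and $x_7$ coincide.

The proof in~\cite{chen} assumes that a word without factors $ii$ and $ijij$ simplifies, in the Apollonian group, to a non-empty reduced word. The word $(121323)^3$ has no such factor. However, it runs once around the closed ring of eighteen triangles, so it represents the identity.
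\end{remark}

\subsection{The join of $K_2$ with a helix}

In this subsection $3\le d\le22$. A \emph{frame} is an ordered $d$-tuple of points of $E$ at mutual distance $1$. We use two operations on frames:
\begin{itemize}
\item a \emph{step} sends $(p_1,\dots,p_d)$ to $(p_2,\dots,p_d,\;c(p_2+\dots+p_d)-p_1)$;
\item a \emph{kink} sends $(p_1,p_2,p_3,\dots,p_d)$ to $(p_2,p_1,p_3,\dots,p_d)$.
\end{itemize}
A \emph{helix} is a finite sequence of steps, with a kink inserted between some pairs of consecutive steps. Its graph $H$ has the $d$ initial vertices and one new vertex for each step, two vertices being adjacent if they occur in a common frame. As $d\ge3$, no step removes the vertex that has just been added. So $K_2\star H$ is a stacked graph of the kind considered in Section~\ref{sse:strip}. We call the helix \emph{clear} if non-adjacent vertices have distance greater than $1$, that is, if $K_2\star H$ is $d$-ball packable.

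Without kinks this is the Boerdijk--Coxeter helix, studied in arbitrary dimension by Hurley~\cite{hurley}. The idea of linking long helices at a common simplex to bring a chain back to its start was used for tetrahedra by Elgersma and Wagon~\cite{elgersma}.

Fix a frame $(p_1,\dots,p_d)$, and define $p_k$ for all $k\in\mathbb Z$ by
\begin{equation}\label{eq:helix}
p_k+p_{k+d}=c\,(p_{k+1}+\dots+p_{k+d-1}).
\end{equation}
Let $\eta$ be the isometry of $E$ with $\eta p_k=p_{k+1}$ for all $k$, and let $\rho$ be the reflection exchanging $p_1$ and $p_2$. If a frame is the image of $(p_1,\dots,p_d)$ under an isometry $\phi$, then a step replaces $\phi$ by $\phi\eta$, and a kink replaces it by $\phi\rho$. We write $\bar\phi$ for the linear part of $\phi$, and $\langle\,,\rangle$ for the Euclidean inner product.

\begin{lemma}\label{lem:axis}
The vector $g=\sum_{j=1}^d(2j-d-1)p_j$ has length $\lambda$ and is fixed by $\bar\eta$. For a suitable choice of the origin, $\eta(0)=g/\lambda^2$, and for all $j$
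\begin{equation}\label{eq:height}
\langle g,p_j\rangle=j,\qquad \langle g,\rho p_j\rangle\ge j-\frac{2j-3}{\lambda^2}-\sqrt3.
\end{equation}
\end{lemma}
\begin{proof}
For the points of a frame and coefficients with $\sum\alpha_j=\sum\beta_j=0$, we have $\langle\sum\alpha_jp_j,\sum\beta_jp_j\rangle=\frac12\sum\alpha_j\beta_j$. This gives $|g|=\lambda$, and $\langle g,p_{k+1}-p_k\rangle=1$ for $1\le k<d$. Arithmetic progressions satisfy~\eqref{eq:helix}, so the last equation holds for all $k$. It follows that $\bar\eta g=g$.

The numbers $\theta_j=j(d-j)/\lambda^2$, $1\le j<d$, have sum $1$ and are at most $1/2$. The point $b=\sum\theta_jp_j$ satisfies $\eta b-b=g/\lambda^2$, so $\eta$ translates the line $b+\mathbb Rg$ along itself. Choose the origin on this line so that $\langle g,p_j\rangle=j$. Then $p_j=jg/\lambda^2+\pi_j$ with $\pi_j\perp g$, and
\[
|\pi_j|^2=|\pi_0|^2\le|p_0-b|^2=\tfrac12\Big(1+\sum_i\theta_i^2\Big)\le\tfrac34.
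\]
Finally, $\rho x=x+(|x-p_2|^2-|x-p_1|^2)(p_2-p_1)$. Therefore
\[
\langle g,\rho p_j\rangle=j+|p_j-p_2|^2-|p_j-p_1|^2=j-\frac{2j-3}{\lambda^2}+2\langle\pi_j,\pi_1-\pi_2\rangle,
\]
and it remains to note that $|\pi_1-\pi_2|\le1$.
\end{proof}

\begin{lemma}\label{lem:onekink}
A helix with at most one kink is clear.
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{eq:margin}
2d-\lambda>\frac{4d-3}{\lambda^2}+\sqrt3\qquad(3\le d\le22).
\end{equation}
For $d=3$ this reads $4>9/4+\sqrt3$. The left side is concave in $d$, and exceeds $4.8$, $3.5$ and $1.9$ at $d=4$, $20$ and $22$ respectively. The right side is decreasing, and is below $3.1$ at $d=4$ and below $1.8$ at $d=20$. This proves~\eqref{eq:margin} on $[4,20]$ and on $[20,22]$.

We may assume that the kink, if any, is applied to the frame $(p_1,\dots,p_d)$. The word of the helix is then a factor of
\[
\cdots(123\cdots d)(123\cdots d)(213\cdots d)(213\cdots d)\cdots,
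\]
in which equal letters are at least $d-1$ positions apart. Consider a chain of $N$ steps. If $N\le d$, its word has no repeated letter or is the loop $\ell_{d-1}$. It is good by Lemma~\ref{lem:recursion} or Theorem~\ref{thm:loop}.

If $N>d$, put $D=N+d-1\ge2d$. When no kink lies between two steps of the chain, its ends are congruent to the pair $p_0,p_D$. Their distance is at least $D/\lambda>1$. Otherwise the ends are $p_i$ and $\rho p_j$, where $i\le0$ and $j=i+D\le D$. Using~\eqref{eq:height}, $\lambda^2>2$ and~\eqref{eq:margin}, we obtain
\[
\lambda\,|\rho p_j-p_i|\ge D-\frac{2D-3}{\lambda^2}-\sqrt3\ge2d-\frac{4d-3}{\lambda^2}-\sqrt3>\lambda.\qedhere
\]
\end{proof}

A single kink is thus harmless. Many kinks may or may not cause a collision, however far apart they are.

\begin{theorem}\label{thm:helix}
Let $M$ and $k$ be positive integers.
\begin{enumerate}
\item[(a)] There is a clear helix with $k$ kinks, any two of which are at least $M$ steps apart, and with at least $M$ steps before the first kink and after the last.
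\item[(b)] There is a helix that is not clear, although any two of its kinks are at least $M$ steps apart.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We add the kinks one at a time, keeping the property that the helix stays clear when arbitrarily many steps are appended. This holds when there is no kink. Suppose that the part after the last kink starts with the frame $(p_1,\dots,p_d)$, and let $X$ be the finite set of vertices removed before that frame. Insert a new kink after $m\ge M$ steps of this part. The vertices created afterwards are $\eta^m\rho p_j$ with $j>d$. By Lemma~\ref{lem:onekink}, only their distances to $X$ need to be checked. By Lemma~\ref{lem:axis}, $\langle g,\eta^m\rho p_j\rangle\ge m-\sqrt3$ for all $j>d$. So all these distances exceed $1$ if $m$ is large.

(b) Let $\Sigma$ be the semigroup generated by the isometries $\eta^m\rho$ with $m\ge M$. The closure $\Gamma$ of $\{\bar\sigma:\sigma\in\Sigma\}$ is a closed subsemigroup of a compact group, hence a group. It contains $\bar\eta=(\bar\eta^{M+1}\bar\rho)(\bar\eta^M\bar\rho)^{-1}$, and therefore $\bar\rho$. The reflections $\eta^i\rho\eta^{-i}$, $0\le i\le d-2$, generate the symmetry group of the simplex $p_1\cdots p_d$. Its linear action is irreducible and fixes no non-zero vector, so the orbit of $g$ spans $E$ and has sum zero. Consequently, for each unit vector $e$ there is $\sigma\in\Sigma$ with $\langle\bar\sigma g,e\rangle<0$.

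By compactness of the unit sphere, there are $\sigma_1,\dots,\sigma_n\in\Sigma$ and $\varepsilon>0$ such that $\min_i\langle\bar\sigma_ig,e\rangle\le-\varepsilon$ for every unit vector $e$. Put $\psi_i=\sigma_i\eta^m\rho$ and $b_i=\psi_i(0)$. As $m\to\infty$, we have $b_i=m\bar\sigma_ig/\lambda^2+O(1)$. We can therefore fix $m\ge M$ such that
\[
\min_i\langle b_i,x\rangle\le-|x|\qquad\text{for all }x\in E.
\]
Let $B=\max_i|b_i|$. Given $\phi\in\Sigma$ and $x=\phi(0)$, choose $i$ with $\langle\bar\phi b_i,x\rangle\le-|x|$. Then $x'=\phi\psi_i(0)=x+\bar\phi b_i$ satisfies
\[
|x'|\le|x|+B\qquad\text{and}\qquad|x'|^2\le|x|^2-2|x|+B^2.
\]
Hence $|x'|\le\max\{|x|,B^2/2+B\}$. Repeating this choice gives an infinite sequence of steps and kinks, with kinks at least $M$ steps apart, which has infinitely many vertices in a bounded set. Two of them have distance less than $1$, so some initial part is not clear.
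\end{proof}

\section{Ball packable stacked graphs}\label{sec:main}

\subsection{From cliques to words}

A word is \emph{$m$-spaced} if equal letters are always at least $m$ positions apart.

\begin{lemma}\label{lem:spaced}
A $(d+1)$-tree satisfies $(C_r)$ if and only if it is stacked and all its words are $(d+3-r)$-spaced.
\end{lemma}
\begin{proof}
The case $j=d+1$ of $(C_r)$ says that the graph is stacked, so we assume this. If some word is not $(d+3-r)$-spaced, there is a chain with word $\ell_m$, where $2\le m\le d+2-r$. The $j=d+2-m$ vertices that this chain never replaces have at least $2m+1$ common neighbours, which violates $(C_r)$.

Conversely, suppose that a $j$-clique $Q$, with $r\le j\le d+1$, has more than $2m$ common neighbours, where $m=d+2-j$. If the subtree of simplices containing $Q$ has $e$ edges, then $Q$ has exactly $m+e$ common neighbours. So $e>m$. These edges carry only the $m$ colours absent from $Q$, so two of them have the same colour. A path through both has a word on at most $m$ letters with a repeated letter. A closest pair of equal letters in it is at most $m\le d+2-r$ positions apart.
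\end{proof}

\subsection{A sphere between the ends of a chain}

The next lemma is the core of the sufficient condition. We move a sphere along a chain, using the coefficients of the axis vector $g$ of Lemma~\ref{lem:axis} as a model. Its products with both ends increase at every step. If the chain is long enough, the sphere separates the two ends at some moment.

\begin{lemma}\label{lem:long}
Let $w$ be a $d$-spaced word of length $N\ge d$, with $N+d-1>\lambda$. If all proper factors of $w$ are good, then $w$ is good.
\end{lemma}
\begin{proof}
Let $\Delta_0,\dots,\Delta_N$ be a chain with word $w$ and ends $u,v$. Every other vertex $x$ of the chain satisfies
\begin{equation}\label{eq:others}
u\cdot x\ge1\qquad\text{and}\qquad v\cdot x\ge1.
\end{equation}
Indeed, either $x\in\Delta_0$, or $x=n_t$ with $t<N$ and $u\cdot x=s(w_1\cdots w_t)$. The argument for $v$ is symmetric.

Extend $w$ to the left by $w_t=w_{t+d}$ for $t\le0$. The extended word is still $d$-spaced. For $0\le t\le N$ and $0\le i\le d-2$, give the vertex of $\Delta_t$ with colour $w_{t-i}$ the \emph{age} $i$. Give the other three vertices of $\Delta_t$ the age $d-1$. Put
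\[
L_t=\sum_{x\in\Delta_t}\Big(\frac{d-1}2-\operatorname{age}_t(x)\Big)\,x.
\]
The coefficients have sum $-(d-1)$, and their squares have sum $\frac1{12}d(d^2-1)+\frac12(d-1)^2$. By~\eqref{eq:gram},
\begin{equation}\label{eq:L}
L_t\cdot L_t=-\lambda^2,\qquad L_t\cdot x=-2\big(d-1-\operatorname{age}_t(x)\big)\quad(x\in\Delta_t).
\end{equation}

Let $t<N$. Since the word is $d$-spaced, the vertex $o_{t+1}$ has age $d-1$ in $\Delta_t$. Let $z_t$ be the sum of the other two vertices of age $d-1$. These two keep their age in $\Delta_{t+1}$, the $d-1$ younger vertices each gain one, and $n_{t+1}$ has age $0$. So~\eqref{eq:replace} yields
\begin{equation}\label{eq:increment}
L_{t+1}-L_t=\frac{d-1}2(n_{t+1}+o_{t+1})-\sum_{\operatorname{age}_t(x)\le d-2}x=z_t.
\end{equation}
The two summands of $z_t$ are adjacent, so $z_t\cdot z_t=0$. By~\eqref{eq:L}, $z_t\cdot L_t=0$. Both summands lie in $\Delta_t\cap\Delta_{t+1}$, so they differ from $u$ and $v$, and~\eqref{eq:others} gives $u\cdot z_t\ge2$ and $v\cdot z_t\ge2$. Equation~\eqref{eq:L} also gives $u\cdot L_0=0$ and $v\cdot L_N=-2(d-1)$.

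Let $\tau=\lambda/2$. The hypotheses imply $\tau<N$. Put $t=\lfloor\tau\rfloor$, $z=z_t$ and $L=L_t+(\tau-t)z$. Then $L\cdot L=-\lambda^2$ and $L\cdot z=0$. Summing~\eqref{eq:increment} from either end of the chain, we find
\[
u\cdot L\ge2\tau=\lambda,\qquad v\cdot L\le-2(d-1)-2(N-\tau)<-\lambda.
\]
Put $\alpha=1/(u\cdot z)>0$, $\beta=1/(v\cdot z)>0$ and $y=\alpha u-\beta v$. Both $y$ and $L$ are orthogonal to the non-zero null vector $z$, and the form is negative semidefinite on $z^\perp$. The Cauchy--Schwarz inequality therefore gives
\[
\alpha^2+\beta^2+2\alpha\beta\,(u\cdot v)=-y\cdot y\ge\frac{(y\cdot L)^2}{\lambda^2}>(\alpha+\beta)^2.
\]
Hence $u\cdot v>1$.
\end{proof}

In five dimensions, we treat short words separately.

\begin{lemma}\label{lem:short}
Let $25\le d\le29$ and $m=d+3-r(d)$. Every $m$-spaced word of length $N\le m+4$ is good.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:recursion} we may assume $N>m$. The loop $\ell_m$ is good by Theorem~\ref{thm:loop}, so~\eqref{eq:loop} gives $A_m=q^{m-1}>(d+1)^2/(4d)>6$. Also $q^3\le(13/12)^3<2$. For $m<t\le N$ we have $t^-\le4$. Hence $A_{t^-}<2$, and $a_{t^-}<2c$ unless $t^-=1$.

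We claim that $A_{t-1}\ge A_m-1$ for $m<t\le N$. Whenever this inequality holds, \eqref{eq:a} gives
\begin{equation}\label{eq:pair}
a_t+a_{t^-}>3c.
\end{equation}
Then $a_t>0$ if $t^-\ne1$, and $a_t>-1$ if $t^-=1$. The latter case occurs for at most one $t$, so the claim follows by induction.

The letter $w_N$ occurs only at position $N$ and, if $N^-\ne0$, at position $N^-$. If $N^-\ne1$, then $w_N\ne w_1$, and~\eqref{eq:s} and~\eqref{eq:pair} give $s(w)>1$. If $N^-=1$, then $a_t>0$ for $m<t<N$, so $A_{N-1}\ge A_m$. In this case
\[
s(w)=-1+2c^2d\,(A_{N-1}-1)\ge s(\ell_m)>1.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Put $m=d+3-r(d)\ge d$. By Lemmas~\ref{lem:criterion} and~\ref{lem:spaced}, it suffices to show that every $m$-spaced word is good. We use induction on its length $N$. If $N\le m$, the word has no repeated letter, and Lemma~\ref{lem:recursion} applies. For $d\ge30$ there is no other case, since $m$ exceeds the number $d+2$ of letters.

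Let $d\le24$ and $N>m=d$. Then $d^2-1<24d$, which means $\lambda<2d$. So $N+d-1>\lambda$, and Lemma~\ref{lem:long} applies.

Let $25\le d\le29$. Lemma~\ref{lem:short} covers $N\le m+4$. For $N\ge m+5$, Lemma~\ref{lem:long} applies, because $m+d+4>\lambda$:
\[
\begin{array}{c|ccccc}
d&25&26&27&28&29\\\hline
m&25&27&28&30&31\\
(m+d+4)^2&2916&3249&3481&3844&4096\\
\lambda^2&2600&2925&3276&3654&4060
\end{array}
\]

(ii) A packable $(d+1)$-tree is stacked, which for $d=2$ is the condition $(C_3)$. Let $d\ge23$, and suppose that a stacked graph violates $(C_{r(d)})$. By Lemma~\ref{lem:spaced}, one of its words is a loop $\ell_{d+2-j}$ with $j\ge r(d)$. By Theorem~\ref{thm:loop} this word is not good, so the graph is not packable.

(iii) Put $M=4kd$. Let $H'$ and $H$ be the graphs of the helices in parts (a) and (b) of Theorem~\ref{thm:helix}, respectively. Then $G'=K_2\star H'$ is packable and $G=K_2\star H$ is not. It suffices to find in $H'$ an induced copy of each induced subgraph $F$ of $H$ with at most $k$ vertices.

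Number the vertices of either helix in order of appearance. Without kinks the graph would be $P_n^{d-1}$ for some $n$. Suppose that a kink is applied to the frame $(i-d,\dots,i-1)$; we say that it is \emph{at $i$}. The next two steps give the frames $(i-d,i-d+2,\dots,i)$ and $(i-d+2,\dots,i+1)$. So the only effect of the kink is to replace the edge $\{i-d+1,i\}$ by $\{i-d,i\}$.

For each of the $k$ kinks of $H'$, say at $i$, the interval $[i-kd,i+kd]$ induces a copy of one and the same graph $W$. These copies are disjoint, and no edge joins two of them. The numbers of two vertices in a connected component of $F$ differ by less than $kd$, so the component contains at most one vertex at which there is a kink. If it contains one, a translation embeds it in $W$ as an induced subgraph. If it contains none, it embeds in the part $[i,i+kd]$ of $W$. Placing different components in different copies of $W$ completes the proof.
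\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For $d=2,23,24,25$, the packable $(d+1)$-trees are characterized by $(C_3)$, which has the conjectured form. For $3\le d\le22$, the conjecture contradicts Theorem~\ref{thm:main}(iii), because a violation of the bounds is visible in an induced subgraph of bounded size.

Let $d\ge26$, and suppose that the conjectured bounds exist. For $3\le j\le d+1$ and $m=d+2-j$, the graph $G(12\cdots m)$ is packable and has a $j$-clique with $2m$ common neighbours. So the bound for $j$ is at least $2(d+2-j)$, and $(C_3)$ would imply packability. But $G(\ell_d)$ satisfies $(C_3)$ by Lemma~\ref{lem:spaced}, and is not packable by Theorem~\ref{thm:loop}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apollonian}]
The word of Coxeter's sequence repeats $1,\dots,d+2$ periodically, so it is $(d+2)$-spaced. For $d\le29$, its finite parts are packings by Lemma~\ref{lem:spaced}, Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:criterion}. For $d\ge30$, the word contains $\ell_{d+2}$, whose ends overlap by Theorem~\ref{thm:loop}.

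Now let $d\ge30$, and follow the construction of an Apollonian packing. We show by induction that its tangency graph is stacked. A new ball touches $d+1$ mutually tangent balls, and these lie in a simplex of the current graph. So the new ball is given by~\eqref{eq:replace}, and the $d+1$ balls lie in no second simplex of the current graph. The enlarged packing is therefore the realization of a stacked graph $G$. No word of $G$ is a loop, since the ends of every loop overlap. Hence no word of $G$ has a repeated letter. By Lemmas~\ref{lem:recursion} and~\ref{lem:criterion}, $G$ is the new tangency graph.

By Theorem~\ref{thm:main}(ii), the tangency graph satisfies $(C_0)$, so it has at most $2d+4$ vertices. The realization of $G(12\cdots(d+2))$ attains this number.
\end{proof}

\section{Discussions}\label{sec:discuss}

For $3\le d\le22$, the condition $(C_3)$ is sufficient but not necessary. Lemmas~\ref{lem:criterion} and~\ref{lem:recursion} still decide packability exactly, by one rational computation for each pair of non-adjacent vertices. Theorem~\ref{thm:main}(iii) shows that arbitrarily long chains must be examined. We have not classified the infinitely many minimal obstructions in these dimensions, and we do not claim that $17$ is the least possible number of vertices in Theorem~\ref{thm:strip}.

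Dimension $3$ seems the most accessible case for such a classification. There the Apollonian group is a Coxeter group~\cite{graham}, and every realization lies in one infinite packing. Chen and Labb\'e~\cite{chenlabbe} describe the tangency graphs of such packings through the Coxeter complex. An obstruction is then a gallery in this complex whose last new vertex equals or touches the first vertex that it removed. Soddy's hexlet gives such a gallery around a triangle, and Figure~\ref{fig:strip} shows one around an edge.

\end{document}
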